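# Short proofs of the Nikol'skii–Zastavnyi theorem and of exact estimates for approximation by convolution operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zastavnyi extended Nikol'skii's theorem on best approximation of convolution classes to kernels satisfying a condition $B_n^*$. We derive this theorem from a two-sided estimate valid for every integrable kernel. One averaging operator treats $L_1$ and $L_\infty$ together, without the duality relations for best approximation or Chebyshev's alternation theorem. We also prove Zastavnyi's explicit formula for the approximation of the classes $\mathbf W^{r,\beta}_{p,n}$ by the convolution operators $G_{\alpha,\delta}$. That proof uses the positivity of Fejér's kernel and constructs no polynomial of best approximation.

**Keywords:** Nikol'skii's theorem, convolution classes, best approximation, Fejér kernel, multiply monotone sequence.

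## 1. Introduction

We work in the spaces $L_p$ of real $2\pi$-periodic functions, always with $p=1$ or $p=\infty$. Integrals without limits are taken over $(-\pi,\pi)$, and
$$
\|f\|_1=\int|f|,\qquad \|f\|_\infty=\operatorname{ess\,sup}|f|,\qquad (\varphi*K)(x)=\frac1{2\pi}\int\varphi(x-t)K(t)\,dt .
$$
For $n\in\mathbb N$, write $\mathcal T_n$ for the real trigonometric polynomials of degree less than $n$, and put $E_n(f)_p=\inf_{T\in\mathcal T_n}\|f-T\|_p$. The unit ball of $L_p$ is denoted by $H_p^0$, and its part orthogonal to $\mathcal T_n$ by $H_p^n$. A kernel $K\in L_1$ generates the classes
$$
\mathbf W_{p,s}(K)=\{\varphi*K:\ \varphi\in H_p^s\},\qquad s=0,1,2,\dots
$$

**Definition 1.1** (Zastavnyi [1]). A kernel $K\in L_1$ satisfies *condition $B_n^*$* if, for some $T^*\in\mathcal T_n$, some $\varphi_*\in H_\infty^0$ and some integer $n_*\ge n$,
$$
\varphi_*(t)\bigl(K(t)-T^*(t)\bigr)=|K(t)-T^*(t)|,\qquad \varphi_*(t+\pi/n_*)=-\varphi_*(t)\quad\text{a.e.}
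$$

Nikol'skii's condition $A_n^*$ is the special case $\varphi_*=\operatorname{sign}(K-T^*)$. Under that condition he proved [2] that, for $s=0,1,\dots,n$,
$$
\sup_{f\in\mathbf W_{p,s}(K)}E_n(f)_p=\sup_{f\in\mathbf W_{p,n}(K)}\|f\|_p=\frac1{2\pi}E_n(K)_1=\frac1{2\pi}\|K-T^*\|_1. \tag{1.1}
$$

The first main result of [1] is that $B_n^*$ already implies (1.1). The proof there follows Korneichuk's account of Nikol'skii's theorem [3, Theorem 4.3.3]. It uses two duality relations and a criterion for best approximation in $L_1$. For $p=\infty$ it applies Chebyshev's alternation theorem to an extremal function. For $p=1$ it refers to a separate argument in [3]. In §2 we replace these steps by one lemma that assumes only $K\in L_1$.

The second main result of [1] concerns operators $G(f)=f*g$, $g\in L_1$, on the classes $\mathbf W^{r,\beta}_{p,n}=\mathbf W_{p,n}(\psi_{r,\beta})$, where
$$
\psi_{r,\beta}(t)\sim2\sum_{k=1}^\infty k^{-r}\cos\Bigl(kt-\frac{\beta\pi}2\Bigr),\qquad r>0 .
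$$
These kernels are integrable [4, Ch. V]. The quantity to be found is
$$
E(\mathbf W^{r,\beta}_{p,n};G)_p:=\sup_{f\in\mathbf W^{r,\beta}_{p,n}}\|f-G(f)\|_p=\sup_{\varphi\in H_p^n}\|\varphi*K\|_p,\qquad K=\psi_{r,\beta}-\psi_{r,\beta}*g. \tag{1.2}
$$

In §3 we state Zastavnyi's formula for (1.2). Two lemmas are proved in §4, and the formula in §5. Theorems 2.1 and 3.1 below have the same hypotheses and conclusions as in [1]; only the proofs are our contribution. The further variants and asymptotic expansions in [1] are not considered.

## 2. Best approximation of convolution classes

### 2.1. An estimate for arbitrary kernels

We use the standard formula for the norm of a convolution operator:
$$
\sup_{\varphi\in H_p^0}\|\varphi*F\|_p=\frac1{2\pi}\|F\|_1,\qquad F\in L_1,\quad p=1,\infty. \tag{2.1}
$$
Here "$\le$" is the triangle inequality. For $p=\infty$, take $\varphi(t)=\operatorname{sign}F(-t)$ and evaluate the continuous function $\varphi*F$ at $0$. For $p=1$, take $\varphi=\varepsilon^{-1}\chi_{(0,\varepsilon)}$ on a period, so that $2\pi\,\varphi*F\to F$ in $L_1$ as $\varepsilon\to0$.

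For an integer $N\ge n$ put
$$
Pf(t)=P_Nf(t)=\frac1{2N}\sum_{j=0}^{2N-1}(-1)^jf\Bigl(t+\frac{j\pi}N\Bigr).
$$
This operator has four elementary properties.

**(a)** As an average of signed translations, $P$ does not increase $L_p$ norms, and $P(\varphi*K)=(P\varphi)*K=\varphi*PK$.

**(b)** We have $Pf(t+\pi/N)=-Pf(t)$, and hence $P^2=P$.

**(c)** $P$ multiplies the $k$th Fourier coefficient by $\frac1{2N}\sum_{j=0}^{2N-1}z^j$, where $z=-e^{ik\pi/N}$. For $|k|<n$ this sum vanishes, since $z^{2N}=1\ne z$. Hence $P\mathcal T_n=\{0\}$ and $PH_p^0\subset H_p^n$.

**(d)** If $\sigma\in H_\infty^0$ and $\sigma(t+\pi/N)=-\sigma(t)$ a.e., then a change of variable in each term gives
$$
\int\sigma F=\int\sigma\,PF\le\|PF\|_1,\qquad F\in L_1 .
$$

**Lemma 2.1.** *Let $K\in L_1$, $n\in\mathbb N$, $0\le s\le n\le N$, and $p=1$ or $p=\infty$. Then both numbers*
$$
\sup_{f\in\mathbf W_{p,s}(K)}E_n(f)_p,\qquad \sup_{f\in\mathbf W_{p,n}(K)}\|f\|_p
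$$
*are at least $\frac1{2\pi}\|P_NK\|_1$ and at most $\frac1{2\pi}E_n(K)_1$.*

**Proof.** Let $\varphi\in H_p^0$ and $T\in\mathcal T_n$. By (2.1),
$$
\|\varphi*K-\varphi*T\|_p\le\frac1{2\pi}\|K-T\|_1 .
$$
The function $\varphi*T$ belongs to $\mathcal T_n$, and it vanishes if $\varphi\in H_p^n$. This gives both upper bounds.

By (c), the function $f=(P\varphi)*K$ belongs to $\mathbf W_{p,n}(K)\subset\mathbf W_{p,s}(K)$. By (a)–(c),
$$
\|f-T\|_p\ge\|P(f-T)\|_p=\|\varphi*PK\|_p .
$$
Thus $\|f\|_p\ge E_n(f)_p\ge\|\varphi*PK\|_p$. Taking the supremum over $\varphi$ and using (2.1) gives both lower bounds. ∎

### 2.2. Kernels satisfying condition $B_n^*$

**Theorem 2.1** (Zastavnyi [1, §2.1]). *If $K\in L_1$ satisfies $B_n^*$ with the polynomial $T^*$, then (1.1) holds for $p=1$, for $p=\infty$, and for every $s=0,1,\dots,n$.*

**Proof.** Take $N=n_*$. Since $PT^*=0$, property (d) gives
$$
E_n(K)_1\le\|K-T^*\|_1=\int\varphi_*\,(K-T^*)\le\|PK\|_1 .
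$$
So the two bounds in Lemma 2.1 coincide and equal $\frac1{2\pi}\|K-T^*\|_1$. ∎

**Remark 2.1.** Condition $B_n^*$ says exactly that the bounds in Lemma 2.1 coincide for some $N\ge n$. Indeed, suppose that $\|P_NK\|_1=E_n(K)_1$. Choose a best $L_1$ approximation $T^*\in\mathcal T_n$ to $K$, and put $\varphi_*=\operatorname{sign}P_NK$. By (b)–(d), we have $\varphi_*(t+\pi/N)=-\varphi_*(t)$ and
$$
\int\varphi_*(K-T^*)=\|P_NK\|_1=\|K-T^*\|_1 .
$$
This forces $\varphi_*(K-T^*)=|K-T^*|$ a.e.

**Remark 2.2.** The tools used above are classical. Alternating sums over equally spaced points and concentrating test functions underlie the usual proofs of Nikol'skii's theorem [2, 3]. The sum defining $P$ also occurs in [1, §2.2], where it is used to prove that two numerical series converge. The simplification comes from treating $P$ as a contraction and moving it from $\varphi$ to $K$, which reduces the lower bounds in both metrics to (2.1).

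For recent applications of Nikol'skii's theorem see Serdyuk [5] and Serdyuk, Sorych and Sorych [6]. The latter paper contains kernels satisfying $A_n^*$ with $n_*>n$. Analogues on the real line were studied by Vinogradov [7].

## 3. Approximation of the classes $\mathbf W^{r,\beta}_{p,n}$ by the operators $G_{\alpha,\delta}$

**Theorem 3.1** (Zastavnyi [1, §3.1]). *Let $0<\alpha\le1$ and $\delta>0$, and let $h:[0,\infty)\to\mathbb R$ have the following properties.*

1. *The function $\lambda(x)=(1-h(x))/x$ is convex on $(0,\infty)$.*
2. *There is $g\in L_1$ with $g(t)\sim\sum_{k\in\mathbb Z}h(|k|^\alpha\delta)e^{ikt}$.*

*Put $G_{\alpha,\delta}(f)=f*g$, and let $p=1$ or $p=\infty$. Then*
$$
E(\mathbf W^{r,\beta}_{p,n};G_{\alpha,\delta})_p=\frac4{\pi n^r}\sum_{j=0}^\infty(-1)^{j(\beta+1)}\,\frac{1-h\bigl((2j+1)^\alpha n^\alpha\delta\bigr)}{(2j+1)^{r+1}} \tag{3.1}
$$
*in each of the following cases:*

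**A.** *$\beta$ is odd, $n\in\mathbb N$ and $r\ge\alpha$.*

**B.** *$\beta$ is even, $n=1$ and $r\ge\alpha+1$.*

**C.** *$\beta$ is even, $n\in\mathbb N$, $r\ge\alpha$, $\lambda\in C^1(0,\infty)$ and $-\lambda'$ is convex.*

**Example 3.1** ([1, §3.3]). The generalized Abel–Poisson means correspond to $h(x)=e^{-x}$. Here $\lambda(x)=\int_0^1e^{-xy}\,dy$, so $\lambda$ and $-\lambda'$ are convex. Thus (3.1) holds for all $\beta\in\mathbb Z$, $n\in\mathbb N$, $0<\alpha\le1$ and $r\ge\alpha$.

**Remark 3.1.** In [1], formula (3.1) is obtained by verifying $B_n^*$ for the kernel in (1.2). Cases A and C rest on two theorems of Sz.-Nagy [8] about the sign of $K-T^*$. Case B rests on a monotonicity theorem for sums of cosine series. All three need results on the pointwise sums of series with monotone coefficients. The proof below quotes none of these results. It compares each element of $H^n_\infty$ directly with a square wave.

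## 4. Auxiliary results

Write $\Delta a_k=a_k-a_{k+1}$. A sequence $(a_k)_{k\ge1}$ is called *$m$-monotone* if $\Delta^ja_k\ge0$ for $0\le j\le m$ and all $k$. For $\beta\in\{0,1\}$ and $k\in\mathbb Z$ put $c_k(t)=\cos(kt-\beta\pi/2)$.

### 4.1. A consequence of the positivity of Fejér's kernel

**Lemma 4.1.** *Let $w\in L_\infty$ satisfy $w\perp\mathcal T_n$ and $wc_n\ge0$ a.e., and put $w_k=\int wc_k$. Suppose that either*

**(i)** *$(a_k)$ is $(3-\beta)$-monotone, or*

**(ii)** *$\beta=0$, $n=1$ and $(ka_k)$ is $2$-monotone.*

*Then $\sum_{k\ge1}\rho^ka_kw_k\ge0$ for $0<\rho<1$.*

**Proof.** (i) Comparing coefficients of $x^k$ gives Fejér's identity
$$
\frac{1+2\sum_{k\ge1}x^k\cos kt}{(1-x)^2}=\sum_{k\ge0}\bigl|1+e^{it}+\dots+e^{ikt}\bigr|^2x^k,\qquad |x|<1 .
$$
Multiply it by $wc_n\ge0$ and integrate in $t$. We have $2c_n\cos kt=c_{k+n}+(-1)^\beta c_{k-n}$, and $w_k=0$ for $|k|<n$. Therefore
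$$
\frac{\bigl(1+(-1)^\beta x^{2n}\bigr)\Phi(x)}{(1-x)^2},\qquad\text{where }\ \Phi(x)=\sum_{k\ge0}w_{n+k}x^k,
$$
has nonnegative Taylor coefficients. This remains true after multiplication by
$$
\frac1{1-x^{2n}}\quad(\text{if }\beta=1),\qquad\text{or by}\qquad\frac1{(1-x)(1+x^{2n})}=\frac{1+x+\dots+x^{2n-1}}{1-x^{4n}}\quad(\text{if }\beta=0).
$$
Hence, with $m=3-\beta$,
$$
\Phi(x)=(1-x)^m\sum_{k\ge0}d_kx^k,\qquad d_k\ge0 . \tag{4.1}
$$
The sequence $b_k=\rho^ka_k$ satisfies $\Delta^mb_k=\rho^k(1-\rho+\rho\Delta)^ma_k\ge0$. Substituting the coefficients from (4.1), we get
$$
\sum_{k\ge1}b_kw_k=\sum_{k\ge0}b_{n+k}w_{n+k}=\sum_{k\ge0}d_k\,\Delta^mb_{n+k}\ge0 .
$$
The rearrangement is legitimate because $b_k=O(\rho^k)$ and, as $(w_k)$ is bounded, $d_k=O(k^m)$.

(ii) Since $\int w=0$, the function $v(t)=\frac12\int_{-t}^tw$ is odd and periodic, and it vanishes at $0$ and $\pi$. It is nondecreasing on $(0,\pi/2)$ and nonincreasing on $(\pi/2,\pi)$. Thus $v\perp\mathcal T_1$ and $v(t)\sin t\ge0$. Moreover,
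$$
w_k=\int v'(t)\cos kt\,dt=k\int v(t)\sin kt\,dt .
$$
It remains to apply (i), with $\beta=n=1$, to $v$ and $(ka_k)$. ∎

**Remark 4.1.** Part (i) is a dual form of Sz.-Nagy's theorems [8]. The monotonicity hypotheses are his, and the classical proof also comes down to the positivity of Fejér's kernel. Multiplying generating functions with nonnegative coefficients is an old device in the theory of positive trigonometric sums, associated with Fejér.

### 4.2. Monotonicity of the coefficients

The following elementary step is essentially the one in [1, §4.1]. We prove it for completeness.

**Lemma 4.2.** *Under hypotheses 1 and 2 of Theorem 3.1, the sequence $\lambda(\delta k^\alpha)k^{-\gamma}$ is $2$-monotone for every $\gamma\ge0$. It is $3$-monotone if, in addition, $\lambda\in C^1(0,\infty)$ and $-\lambda'$ is convex.*

**Proof.** Let $\mathcal M$ be the convex cone of nonnegative, nonincreasing, convex functions on $(0,\infty)$. It contains all nonpositive powers of $x$, and it is preserved by the increasing concave substitution $x\mapsto\delta x^\alpha$. It is also closed under products, since $-(f_1f_2)'=(-f_1')f_2+f_1(-f_2')$ is nonnegative and nonincreasing (use right derivatives).

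The Fourier coefficients $h(\delta k^\alpha)$ are bounded, so $\lambda(\delta k^\alpha)\to0$. A convex function that increases somewhere tends to $+\infty$. Hence $\lambda$ is nonincreasing with limit $0$. So $\lambda\in\mathcal M$ and $\eta(x):=\lambda(\delta x^\alpha)x^{-\gamma}\in\mathcal M$, which proves the first claim.

Under the additional assumption, $-\lambda'\in\mathcal M$, and so
$$
-\eta'(x)=\alpha\delta\,(-\lambda')(\delta x^\alpha)\,x^{\alpha-1-\gamma}+\gamma\,\lambda(\delta x^\alpha)\,x^{-1-\gamma}\in\mathcal M .
$$
Therefore the sequence $\eta(k)-\eta(k+1)=\int_0^1(-\eta')(k+y)\,dy$ is $2$-monotone. ∎

## 5. Proof of Theorem 3.1

Since $\psi_{r,\beta+2}=-\psi_{r,\beta}$, we may assume that $\beta\in\{0,1\}$. The kernel in (1.2) is
$$
K\sim2\sum_{k\ge1}a_kc_k,\qquad a_k=\frac{1-h(\delta k^\alpha)}{k^r}=\delta\,\lambda(\delta k^\alpha)\,k^{\alpha-r}.
$$
By Lemma 4.2, the sequence $(a_k)$ satisfies hypothesis (i) of Lemma 4.1 in cases A and C, and hypothesis (ii) in case B. The Abel means of $K$ converge to $K$ in $L_1$, so
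$$
\int wK=\lim_{\rho\uparrow1}\,2\sum_{k\ge1}\rho^ka_k\int wc_k,\qquad w\in L_\infty . \tag{5.1}
$$
Put
$$
\sigma=\operatorname{sign}c_n\sim\frac4\pi\sum_{j\ge0}\frac{(-1)^{j(\beta+1)}}{2j+1}\,c_{(2j+1)n},\qquad M=\frac1{2\pi}\int\sigma K .
$$
Take $w=\sigma$ in (5.1). Since $a_k=O(k^{-r})$, we may pass to the limit term by term, and we find that $M$ is the right side of (3.1). Lemma 2.1 and property (d), both with $N=n$, give
$$
E(\mathbf W^{r,\beta}_{p,n};G_{\alpha,\delta})_p\ge\frac1{2\pi}\|P_nK\|_1\ge M .
$$

For the reverse inequality, let $u\in H_\infty^n$. The function $w=\sigma-u$ is orthogonal to $\mathcal T_n$, and $wc_n=|c_n|-uc_n\ge0$. Lemma 4.1 and (5.1) give $\int wK\ge0$, that is,
$$
\frac1{2\pi}\int uK\le M,\qquad u\in H_\infty^n . \tag{5.2}
$$
Now let $\varphi\in H_p^n$ and $\|v\|_{p'}\le1$, where $1/p+1/p'=1$. The function $u(t)=\int v(x)\varphi(x-t)\,dx$ belongs to $H_\infty^n$. By Fubini's theorem and (5.2),
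$$
\int v\,(\varphi*K)=\frac1{2\pi}\int uK\le M .
$$
Taking the supremum over $v$ gives $\|\varphi*K\|_p\le M$. In view of (1.2), this completes the proof. ∎

## References

1. V. P. Zastavnyi, *Exact estimation of an approximation of some classes of differentiable functions by convolution operators*, arXiv:1003.4973 (2010) (in Russian).
2. S. M. Nikol'skii, *Approximation of functions by trigonometric polynomials in the mean*, Izv. Akad. Nauk SSSR Ser. Mat. **10** (1946), 207–256 (in Russian).
3. N. P. Korneichuk, *Extremal Problems of Approximation Theory*, Nauka, Moscow, 1976 (in Russian). The theorem number is quoted from [1].
4. A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
5. A. S. Serdyuk, *Best approximations of classes of convolutions generated by linear combinations of analytic kernels with synchronized phase shifts*, arXiv:2612.06362 (2026).
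6. A. S. Serdyuk, V. A. Sorych, N. M. Sorych, *Best approximation by trigonometric polynomials of convolution classes generated by some linear combinations of periodic kernels*, Ukrainian Math. J. **77** (2025), 760–777.
7. O. L. Vinogradov, *Sharp inequalities for approximations of convolution classes on the real line as the limit case of inequalities for periodic convolutions*, Siberian Math. J. **58** (2017), 190–204.
8. B. Sz.-Nagy, *Über gewisse Extremalfragen bei transformierten trigonometrischen Entwicklungen. I. Periodischer Fall*, Ber. Math.-Phys. Kl. Sächs. Akad. Wiss. Leipzig **90** (1938), 103–134.
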